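\documentclass[leqno]{amsproc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cT{{\mathcal T}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\Tend#1#2{\mathop{\longrightarrow}\limits_{#1\rightarrow#2}}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\DIV}{div}
\numberwithin{equation}{section}

\begin{document}

\title[LogNLS with repulsive potential]{Scattering and soliton resolution for the logarithmic Schr\"odinger equation with repulsive harmonic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

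\begin{abstract}
We describe the large time behavior of the logarithmic Schr\"odinger equation with potential $-\omega^2|x|^2/2$, for arbitrary data in $\Sigma$ and in any dimension. If the coupling constant satisfies $\lambda>-\omega$, every solution converges exponentially fast to a modified scattering state, and every Schwartz function is the asymptotic profile of some solution. For $\lambda>0$, this answers a question of Carles and Ferriere. The threshold $-\omega$ is optimal. If $\lambda\le-\omega$, every solution splits into localized waves, which follow classical trajectories, and a dispersive remainder. At the threshold, the localized waves are Gaussons. The main tool is a Lyapunov functional which compares the entropy of the density with that of its heat regularization at a shrinking scale.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper deals with the large time behavior of the solutions to
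\begin{equation}\label{eq:u}
 i\d_t u+\frac12\Delta u=-\frac{\omega^2}{2}|x|^2u+\lambda u\ln|u|^2,\qquad u_{\mid t=0}=u_0,
\end{equation}
where $x\in\R^d$, $d\ge1$, $\omega>0$ and $\lambda\in\R$. The flow preserves the mass $\|u\|_{L^2}^2$ and the energy
\begin{equation*}
 E(u)=\frac12\|\nabla u\|_{L^2}^2-\frac{\omega^2}{2}\|xu\|_{L^2}^2+\lambda\int_{\R^d}|u|^2\left(\ln|u|^2-1\right)dx,
\end{equation*}
which is not bounded from below. The nonlinearity goes back to Bia{\l}ynicki-Birula and Mycielski \cite{BiMy76}, and is designed so that tensor products of solutions are solutions. It also yields the invariance
\begin{equation}\label{eq:size}
 u(t,x)\longmapsto c\,u(t,x)\,e^{-i\lambda t\ln|c|^2},\qquad c\in\C\setminus\{0\}.
\end{equation}
There is therefore no small data regime, and dispersion does not make the nonlinearity negligible, however strong it may be.

\subsection{Mathematical background}

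When $\omega=0$ and $\lambda<0$, no solution is dispersive \cite{Caz83}. When $\omega=0$ and $\lambda>0$, all solutions disperse, and their rescaled densities approach one and the same Gaussian \cite{CaGa18,Fe21}. In contrast, a repulsive harmonic potential combined with a defocusing power nonlinearity leads to linear scattering \cite{Ca03}. Equation~\eqref{eq:u} lies between these two situations. It was studied by Carles and Ferriere in the space
\[
 \Sigma=\{g\in H^1(\R^d),\ |x|g\in L^2(\R^d)\}.
\]

\begin{theorem}[\cite{CaFe21}]\label{theo:CF}
For $\lambda\in\R$ and $u_0\in\Sigma$, \eqref{eq:u} has a unique solution $u\in L^\infty_{\rm loc}(\R;\Sigma)\cap C(\R;L^2)$, and its mass and energy are constant.

If $\lambda>0$, there is a function $\tau(t)\sim ce^{\omega t}$, independent of $u_0$, such that the densities $\tau(t)^d|u(t,\tau(t)y)|^2$, $t\ge0$, have bounded second moments and are bounded in $L\log L$. Two Gaussian data with the same modulus may lead to different limiting densities.
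\end{theorem}

The last point excludes a universal profile. Carles and Ferriere expected a complete scattering theory instead, and left it open \cite[Section~6.2.3]{CaFe21}. To our knowledge, even the strong convergence of the rescaled density was unknown for non-Gaussian data.

The case $\lambda<0$ was analyzed by Carles and Su \cite{CaSu22} (see \cite{CaSu23} for simulations). If $\lambda\le-\omega$, there are solitary waves, called Gaussons, with profile $e^{-k|x|^2/2}$, where $k^2+2\lambda k+\omega^2=0$. If $\lambda<-\omega$, there are also Gaussian breathers. If $-\omega<\lambda<0$, Gaussian solutions disperse.

\subsection{Main results}

We change the unknown by setting
\begin{equation}\label{eq:uv}
 u(t,x)=e^{-d\omega t/2}\,v\left(t,e^{-\omega t}x\right)\exp\left(i\omega\frac{|x|^2}{2}+i\lambda d\omega\frac{t^2}{2}\right).
\end{equation}
This map is unitary on $L^2$, and turns \eqref{eq:u} into
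\begin{equation}\label{eq:v}
 i\d_t v+\frac{e^{-2\omega t}}{2}\Delta v=\lambda v\ln|v|^2,\qquad v_{\mid t=0}=v_0:=u_0e^{-i\omega|x|^2/2}.
\end{equation}
If the Laplacian is dropped, the flow of \eqref{eq:v} is
\[
 \Phi_t(z)=z\,e^{-i\lambda t\ln|z|^2},\qquad \Phi_t(0)=0.
\]

\subsubsection{Asymptotic completeness}
For $\lambda>-\omega$, define
\begin{equation*}
 \beta=\omega+\lambda\quad\text{if }\lambda\le0,\qquad
 \beta=\frac{4\omega^3}{\big(\lambda+\sqrt{\lambda^2+4\omega^2}\big)^2}\quad\text{if }\lambda>0.
\end{equation*}

\begin{theorem}\label{theo:AC}
Let $d\ge1$ and $\lambda>-\omega$. For every $u_0\in\Sigma$, there exists a unique $u_+\in L^2(\R^d)$ such that
\begin{equation}\label{eq:AC}
 \left\|v(t)-\Phi_t(u_+)\right\|_{L^2}\le Ce^{-\beta t}\|\nabla v_0\|_{L^2},\qquad t\ge0,
\end{equation}
where $C$ depends only on $\lambda$ and $\omega$. Moreover:
\begin{enumerate}
\item $u_+\in H^s$ for all $s<\beta/\omega$, $|y|u_+\in L^2$, and $|y|\left(v(t)-\Phi_t(u_+)\right)\to0$ in $L^2$.
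\item On bounded subsets of $\Sigma$, the map $u_0\mapsto u_+$ is H\"older continuous for the $L^2$ distance. It is injective on $\Sigma$ if $|\lambda|<\beta$, in particular if $|\lambda|<\omega/2$.
\end{enumerate}
\end{theorem}

In the original variables, up to an exponentially small error in $L^2$, $u(t,x)$ equals
\begin{equation*}
 e^{-d\omega t/2}u_+\left(e^{-\omega t}x\right)\exp\left(i\omega\frac{|x|^2}{2}+i\lambda d\omega\frac{t^2}{2}-i\lambda t\ln\left|u_+\left(e^{-\omega t}x\right)\right|^2\right).
\end{equation*}
The range of $\lambda$ is optimal, since for a Gausson $|v(t)|^2$ tends to a Dirac mass.

\subsubsection{Wave operators}
By \eqref{eq:lip} below, the flow extends uniquely to a Lipschitz flow on $L^2$, as in \cite{CHO}. This is the meaning of a solution with $u_0\in L^2$.

\begin{theorem}\label{theo:WO}
Let $d\ge1$ and $u_+\in\Sigma$.
\begin{enumerate}
\item Let $\lambda>0$, and assume $|u_+|\in H^s$ for some $s>1$. There exists $u_0\in\Sigma$ such that $\|\nabla v(t)\|_{L^2}\le C(1+t)$ and
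\begin{equation}\label{eq:WO}
 \left\|v(t)-\Phi_t(u_+)\right\|_{L^2}\le C(1+t)e^{-\omega t},\qquad t\ge0.
\end{equation}
\item Let $|\lambda|<\omega$. There exists a unique $u_0\in L^2$ such that \eqref{eq:WO} holds for some $C$.
\end{enumerate}
\end{theorem}

The profile may vanish on an arbitrary set, and every Schwartz function is allowed (Remark~\ref{rem:schwartz}). When $0<\lambda<\omega$, the first point, the uniqueness in the second point and Theorem~\ref{theo:AC} define a scattering operator on these profiles, thanks to the symmetry $u(t)\mapsto\bar u(-t)$.

\begin{remark}
In the time variable $s=e^{-2\omega t}$, \eqref{eq:v} has constant dispersion and a coupling of size $1/s$. The same coupling appears in the pseudo-conformal transform of the long range equation with nonlinearity $|u|^{2/d}u$. For that equation, modified wave operators go back to Ozawa \cite{Oz91}; see \cite{KaMi,ShWu} for recent large data constructions. The classical results on asymptotic completeness use small data \cite{HN98} or integrability \cite{DZ03}, and neither is available here.
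\end{remark}

\subsubsection{At and below the threshold}
We denote by $W_2$ the quadratic Wasserstein distance. Given $C_0>0$, let $\cA$ be the set of data for which the solution to \eqref{eq:u} has $\Sigma$-norm at most $C_0$ for all $t\in\R$. This set is invariant under the flow and compact in $L^2$. In view of \eqref{eq:size}, we normalize the mass.

\begin{theorem}\label{theo:bubbles}
Let $d\ge1$ and $\lambda\le-\omega$. There exists $C_0=C_0(d,\lambda,\omega)$ such that the following holds for every $u_0\in\Sigma$ with $\|u_0\|_{L^2}=1$.

There is a probability measure $\mu$ with $W_2(|v(t)|^2,\mu)\le Ce^{-\omega t}$ for $t\ge0$. Let $y_j$, $1\le j\le n_*$, be its atoms, where $0\le n_*\le\infty$, and set $m_j=\mu(\{y_j\})$, $q_j(t)=e^{\omega t}y_j$. There exist $\varphi_j(t)\in\cA$, with $\|\varphi_j(t)\|_{L^2}^2=m_j$, such that for every finite $n\le n_*$,
\begin{equation*}
 u(t,x)=\sum_{j=1}^n e^{i\omega q_j(t)\cdot x}\varphi_j\left(t,x-q_j(t)\right)+r_n(t,x),
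\end{equation*}
where $\|r_n(t)\|_{L^2}^2\to1-\sum_{j\le n}m_j$ as $t\to\infty$, and
\begin{equation*}
 \lim_{n\to n_*}\limsup_{t\to\infty}\|r_n(t)\|_{L^p}=0,\qquad 2<p<\frac{2d}{(d-2)_+}.
\end{equation*}
\end{theorem}

When $n_*$ is finite, the outer limit means the value at $n=n_*$. This statement is in the spirit of Tao's compact attractor \cite{Tao07}, with no restriction on the dimension. For $\lambda<-\omega$, the breathers show that $\cA$ cannot be replaced by a set of solitary waves. At the threshold it can, and we obtain a resolution into solitons.

\begin{theorem}\label{theo:threshold}
Let $\lambda=-\omega$ and $\phi(x)=(\omega/\pi)^{d/4}e^{-\omega|x|^2/2}$. In Theorem~\ref{theo:bubbles}, we have
\[
 \varphi_j(t)=\sqrt{m_j}\,e^{i\theta_j(t)}\phi,\qquad\theta_j(t)\in\R.
\]
In addition, the whole density is asymptotically a superposition of Gausson densities:
\begin{equation}\label{eq:mixture}
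 \left\||u(t)|^2-\int_{\R^d}\phi\left(\cdot-e^{\omega t}y\right)^2d\mu(y)\right\|_{L^1}\Tend t\infty0.
\end{equation}
\end{theorem}

\begin{remark}
For $\lambda\le-\omega$ and $d\ge2$, the remainder need not behave as in Theorem~\ref{theo:AC}. Consider the tensor product of a one-dimensional Gausson with one of the dispersive Gaussian solutions from \cite{CaSu22}. Then $\mu$ has no atom, but it is carried by a hyperplane.

We do not know whether a singular continuous part can occur when $d=1$. We also leave open the injectivity of $u_0\mapsto u_+$ when $|\lambda|\ge\beta$, and the exact description of its range.
\end{remark}

\subsection{Outline of the paper}

Section~\ref{sec:prelim} gathers the basic identities. In particular, it reduces scattering to the decay of the kinetic energy $K=\frac12e^{-2\omega t}\|\nabla v\|_{L^2}^2$. The dissipated energy used in \cite{CaGa18,CaFe21} gives only $K\in L^1(0,\infty)$, which is not enough. In Section~\ref{sec:apriori}, we subtract from that energy the entropy of the density regularized at scale $e^{-\omega t}$. For $\lambda>0$, the resulting functional is comparable to $K$ and decays exponentially. Theorem~\ref{theo:AC} follows in Section~\ref{sec:AC}. Theorem~\ref{theo:WO} is proved in Section~\ref{sec:WO}, where displacement convexity of the entropy provides bounds backward in time. Theorems~\ref{theo:bubbles} and \ref{theo:threshold} are proved in Section~\ref{sec:below}.

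\section{Technical preliminary}
\label{sec:prelim}

\subsection{Reductions and notations}

Replacing $u(t,x)$ by $u(t/\omega,x/\sqrt\omega)$ changes $(\omega,\lambda)$ into $(1,\lambda/\omega)$, so \emph{we assume $\omega=1$ from now on}. Since $\Phi_t$ is compatible with \eqref{eq:size}, we also assume that the mass is one whenever a single nonzero solution is considered. We write $\|\cdot\|$ for the $L^2$-norm, and
\[
 h(t)=e^{-2t},\qquad f(z)=z\ln|z|^2.
\]
By Theorem~\ref{theo:CF}, \eqref{eq:v} can be solved from any initial time with data in $\Sigma$, and $v\in L^\infty_{\rm loc}(\R;\Sigma)$. As $\Sigma\subset L^p$ for all $p$ close to $2$, we have $f(v)\in L^\infty_{\rm loc}(\R;L^2)$ and $\d_tv\in L^\infty_{\rm loc}(\R;H^{-1})$. This justifies the $L^2$ computations below. Set
\[
 a=|v|,\qquad\rho=a^2,\qquad J=\IM(\bar v\nabla v)=a\Lambda,
\]
with $\Lambda=0$ where $v=0$, and
\begin{equation*}
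 N(t)^2=\|\nabla v(t)\|^2=\|\nabla a\|^2+\|\Lambda\|^2,\qquad K=\frac h2N^2.
\end{equation*}
The continuity equation reads
\begin{equation}\label{eq:cont}
 \d_t\rho+h\DIV J=0.
\end{equation}

\subsection{Estimates on bounded time intervals}

We need the inequality of Cazenave and Haraux \cite{CaHa80} with constant one.

\begin{lemma}\label{lem:CH}
The quantity $Q(z_1,z_2)=\IM\big((f(z_2)-f(z_1))(\bar z_2-\bar z_1)\big)$ satisfies $|Q(z_1,z_2)|\le|z_2-z_1|^2$ for all $z_1,z_2\in\C$.
\end{lemma}

\begin{proof}
If $z_1z_2=0$, then $Q=0$. Otherwise,
\begin{equation}\label{eq:Q}
 Q(z_1,z_2)=-\left(\ln|z_2|^2-\ln|z_1|^2\right)\IM(\bar z_1z_2).
\end{equation}
Writing $z_2=z_1e^{b+i\theta}$, we get
\[
 |Q|=2|z_1z_2||b\sin\theta|\le|z_1z_2|(b^2+\sin^2\theta)\le|z_1z_2|(2\cosh b-2\cos\theta),
\]
and the last expression is $|z_2-z_1|^2$.
\end{proof}

\begin{lemma}\label{lem:L2}
Let $v,v'$ be solutions to \eqref{eq:v} with data in $\Sigma$. For $t,s\in\R$,
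\begin{equation}\label{eq:lip}
 \|v(t)-v'(t)\|\le e^{|\lambda||t-s|}\|v(s)-v'(s)\|.
\end{equation}
The function $N^2$ is locally Lipschitz, and
\begin{equation}\label{eq:N}
 \frac{d}{dt}N^2=-4\lambda\int\nabla a\cdot\Lambda,\qquad N(t)\le e^{|\lambda||t-s|}N(s).
\end{equation}
\end{lemma}

\begin{proof}
We have $\frac{d}{dt}\|v-v'\|^2=2\lambda\int Q(v,v')$, hence \eqref{eq:lip}. Apply this identity to $v'=v_\eps:=v(t,\cdot+\eps e_k)$, where $e_k$ is a coordinate vector. Divide by $\eps^2$, and integrate over a bounded time interval.

As $\eps\to0$, $(v_\eps-v)/\eps\to\d_kv$ in $L^2_{t,y}$, and almost everywhere along a subsequence. By \eqref{eq:Q}, $\eps^{-2}Q(v,v_\eps)\to-2\Lambda_k\d_ka$ almost everywhere; both sides vanish where $v=0$. By Lemma~\ref{lem:CH}, this sequence is dominated by $|v_\eps-v|^2/\eps^2$, which converges in $L^1_{t,y}$. We may thus pass to the limit, and summing over $k$ gives the identity in \eqref{eq:N}. The inequality follows from $2|\int\nabla a\cdot\Lambda|\le N^2$.
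\end{proof}

\subsection{Comparison with the flow without Laplacian}

The maps $\Phi_t$ form a group, preserve the modulus, and are Lipschitz on $\C$ with constant $1+2|\lambda t|$. Applied to a function in $\Sigma$, $\Phi_t$ leaves $a$ unchanged and replaces $\Lambda$ by $\Lambda-2\lambda t\nabla a$. The first step of the next proof is close to the analysis of splitting methods in \cite{BCST}.

\begin{lemma}\label{lem:compare}
There exists $C=C(\lambda)$ such that for every solution and all $t\le T$,
\begin{equation*}
 \|v(t)-\Phi_{t-T}(v(T))\|\le C\sum_{0\le k<T-t}(1+k)\,e^{-(t+k)}N(t+k).
\end{equation*}
\end{lemma}

\begin{proof}
Fix $t_0$. The function $w(t)=\Phi_{t-t_0}(v(t_0))$ solves $i\d_tw=\lambda f(w)$, so
\[
 \frac{d}{dt}\|v-w\|^2=2\lambda\int Q(w,v)-h\IM\int\nabla v\cdot\nabla\bar w.
\]
For $t_0\le t\le t_0+1$, both $\|\nabla v(t)\|$ and $\|\nabla w(t)\|$ are at most $CN(t_0)$. Lemma~\ref{lem:CH} and Gronwall's lemma give
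\begin{equation}\label{eq:step}
 \|v(t)-\Phi_{t-t_0}(v(t_0))\|\le Ce^{-t_0}N(t_0),\qquad t_0\le t\le t_0+1.
\end{equation}
Now set $t_k=\min(t+k,T)$, and write
\[
 v(t)-\Phi_{t-T}(v(T))=\sum_{0\le k<T-t}\Big(\Phi_{t-t_{k+1}}\big(\Phi_{t_{k+1}-t_k}(v(t_k))\big)-\Phi_{t-t_{k+1}}(v(t_{k+1}))\Big).
\]
It remains to use \eqref{eq:step} and the Lipschitz bound for $\Phi_{t-t_{k+1}}$.
\end{proof}

\subsection{Entropy and transport}

For a probability density $r$ with $\sqrt r\in\Sigma$, the entropy and the Fisher information are
\[
 \cH(r)=\int r\ln r,\qquad\cI(r)=4\|\nabla\sqrt r\|^2.
\]
If $k$ is a probability density, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
 |k*(\sqrt r\,\Xi)|^2\le(k*r)\,(k*|\Xi|^2).
\end{equation}
Taking $\Xi=2\nabla\sqrt r$ yields $\cI(k*r)\le\cI(r)$. Exchanging the roles of $r$ and $k$ yields $\cI(k*r)\le\cI(k)$. In particular,
\begin{equation}\label{eq:fisher}
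 \cI(e^{\sigma\Delta}r)\le\min\left(\cI(r),\frac{d}{2\sigma}\right).
\end{equation}
The following facts are classical.

\begin{lemma}\label{lem:OT}
$(1)$ Let $r\in C([t_1,t_2];L^1)$ be a curve of probability densities, with $\sqrt r$ bounded in $\Sigma$. Assume $\d_tr+\DIV(\sqrt r\,\Xi)=0$ with $\Xi\in L^\infty(t_1,t_2;L^2)$. Then
\begin{equation*}
 W_2(r(t_1),r(t_2))\le\int_{t_1}^{t_2}\|\Xi\|\,dt,\qquad
 \Big[\cH(r(t))\Big]_{t_1}^{t_2}=2\int_{t_1}^{t_2}\!\!\int\nabla\sqrt r\cdot\Xi\,dy\,dt.
\end{equation*}
$(2)$ Let $r_0,r_1$ be probability densities with square roots in $\Sigma$. Let $\cT$ be the optimal map from $r_0$ to $r_1$, so that $\int|\cT(y)-y|^2r_0\,dy=W_2(r_0,r_1)^2$. Then
\begin{equation*}
 \cH(r_1)\ge\cH(r_0)+\int\nabla r_0(y)\cdot(\cT(y)-y)\,dy.
\end{equation*}
\end{lemma}

\begin{proof}
The bound on $W_2$ is in \cite[Theorem~8.3.1]{AGS}. The second point is the above-tangent inequality which underlies the HWI inequality of \cite{OV00}; see \cite[Section~10.1.1 and Theorem~10.4.6]{AGS}.

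For the entropy identity, define $F_\eps$ by $F_\eps(0)=0$ and $F_\eps'(s)=\ln\frac{\eps+s}{1+\eps s}$, where $0<\eps<1$. Then $|F_\eps(s)|\le s(1+|\ln s|)$ and $0\le sF_\eps''(s)\le1$. Let an index $\delta$ denote convolution with a smooth approximate identity, and let $j=\sqrt r\,\Xi$. We have
\[
 \frac{d}{dt}\int F_\eps(r_\delta)=\int F_\eps''(r_\delta)\nabla r_\delta\cdot j_\delta.
\]
By \eqref{eq:CS}, the integrand is dominated by $(|\nabla\sqrt r|^2+|\Xi|^2)_\delta$, which converges in $L^1_{t,y}$. We integrate in time, let $\delta\to0$, and then let $\eps\to0$.
\end{proof}

Applying the first point to the heat flow gives de Bruijn's identity,
\begin{equation}\label{eq:deB}
 \cH(r)-\cH(e^{\sigma\Delta}r)=\int_0^\sigma\cI(e^{s\Delta}r)\,ds.
\end{equation}
Applying it to \eqref{eq:cont} gives, for $t\le s$,
\begin{equation}\label{eq:W2}
 W_2(\rho(t),\rho(s))\le\int_t^sh(t')N(t')\,dt',\qquad\frac{d}{dt}\cH(\rho)=2h\int\nabla a\cdot\Lambda.
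\end{equation}
Together with \eqref{eq:N}, we recover in the present frame the dissipation law of \cite{CaGa18,CaFe21}:
\begin{equation}\label{eq:diss}
 \frac{d}{dt}\left(K+\lambda\cH(\rho)\right)=-2K.
\end{equation}

\section{A priori estimates}
\label{sec:apriori}

\subsection{The regularized entropy}

Let $\kappa>0$ be a constant, to be chosen. Set $\sigma(t)=\kappa h(t)/8$ and
\[
 \tilde\rho=e^{\sigma\Delta}\rho,\qquad\tilde a=\sqrt{\tilde\rho},\qquad\tilde\Lambda=\frac{e^{\sigma\Delta}J}{\tilde a}.
\]
By \eqref{eq:CS}, $\|\tilde\Lambda\|\le\|\Lambda\|$. Since $\dot\sigma=-2\sigma$, \eqref{eq:cont} yields
\[
 \d_t\tilde\rho+\DIV\left(\tilde a\,(4\sigma\nabla\tilde a+h\tilde\Lambda)\right)=0.
\]
Lemma~\ref{lem:OT} then gives
\begin{equation}\label{eq:Htilde}
 \frac{d}{dt}\cH(\tilde\rho)=h\left(\kappa\|\nabla\tilde a\|^2+2\int\nabla\tilde a\cdot\tilde\Lambda\right).
\end{equation}
Our Lyapunov functional is
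\begin{equation*}
 \cE=K+\lambda\left(\cH(\rho)-\cH(\tilde\rho)\right).
\end{equation*}
By \eqref{eq:diss}, it satisfies
\begin{equation}\label{eq:Edot}
 \dot\cE=-2K-\lambda\frac{d}{dt}\cH(\tilde\rho).
\end{equation}
The first term in \eqref{eq:Htilde} is due to the shrinking of the regularization scale. When $\lambda>0$, it has the favorable sign and absorbs the transport term.

\subsection{Decay above the threshold}

\begin{proposition}\label{prop:decay}
Let $\lambda>-1$. There exists $C=C(\lambda)$ such that
\[
 e^{-t}N(t)\le Ce^{-\beta t}N(0),\qquad t\ge0.
\]
\end{proposition}

\begin{proof}
For $-1<\lambda\le0$, this is \eqref{eq:N}. Let $\lambda>0$, and choose for $\kappa$ the positive root of $\kappa^2=1+\lambda\kappa$. Then
\[
 \beta=\kappa^{-2}=1-\frac\lambda\kappa.
\]
By \eqref{eq:deB} and \eqref{eq:fisher}, $0\le\cH(\rho)-\cH(\tilde\rho)\le\sigma\cI(\rho)=\frac\kappa2h\|\nabla a\|^2$. Therefore
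\begin{equation}\label{eq:equiv}
 K\le\cE\le\frac h2\left(\kappa^2\|\nabla a\|^2+\|\Lambda\|^2\right).
\end{equation}
Completing the square in \eqref{eq:Htilde},
\[
 \frac{d}{dt}\cH(\tilde\rho)\ge-\frac h\kappa\|\tilde\Lambda\|^2\ge-\frac h\kappa\|\Lambda\|^2.
\]
From \eqref{eq:Edot} and \eqref{eq:equiv}, we infer
\[
 \dot\cE\le-h\|\nabla a\|^2-h\left(1-\frac\lambda\kappa\right)\|\Lambda\|^2
 =-\beta h\left(\kappa^2\|\nabla a\|^2+\|\Lambda\|^2\right)\le-2\beta\cE.
\]
Hence $hN^2\le2\cE\le2e^{-2\beta t}\cE(0)\le\kappa^2e^{-2\beta t}N(0)^2$.
\end{proof}

\subsection{A universal bound in the focusing case}

\begin{proposition}\label{prop:bound}
Let $\lambda<0$. For every solution of mass one, $K$ is bounded on $[0,\infty)$, and $\limsup_{t\to\infty}K(t)\le C_1$, where $C_1$ depends only on $d$ and $\lambda$.
\end{proposition}

\begin{proof}
Take $\kappa=1$. We use \eqref{eq:deB} and the geometric mean of the two bounds in \eqref{eq:fisher}:
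\[
 0\le\cH(\rho)-\cH(\tilde\rho)\le\sqrt{2d\sigma\cI(\rho)}\le\sqrt{2dK}.
\]
Thus $K/2-d\lambda^2\le\cE\le K$. By \eqref{eq:fisher} again, $h\|\nabla\tilde a\|^2\le d$. Then \eqref{eq:Htilde} and \eqref{eq:Edot} give
\[
 \dot\cE\le-2K+|\lambda|\left(d+2\sqrt{2dK}\right)\le-\cE+d|\lambda|+2d\lambda^2,
\]
and Gronwall's lemma concludes.
\end{proof}

\section{Asymptotic completeness}
\label{sec:AC}

We now prove Theorem~\ref{theo:AC}.

\subsection{Existence of the profile}

By Lemma~\ref{lem:compare} and Proposition~\ref{prop:decay},
\begin{equation}\label{eq:tT}
 \|v(t)-\Phi_{t-T}(v(T))\|\le Ce^{-\beta t}N(0),\qquad0\le t\le T.
\end{equation}
Applying $\Phi_{-t}$, we get
\begin{equation}\label{eq:cauchy}
 \|\Phi_{-t}(v(t))-\Phi_{-T}(v(T))\|\le C(1+t)e^{-\beta t}N(0).
\end{equation}
So $\Phi_{-T}(v(T))$ converges in $L^2$ as $T\to\infty$. We call the limit $u_+$. Letting $T\to\infty$ in \eqref{eq:tT} gives \eqref{eq:AC}. Conversely, \eqref{eq:AC} implies $\Phi_{-t}(v(t))\to u_+$, so $u_+$ is unique.

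\subsection{Properties of the profile}

Let $0<|z|\le1$ and $t=-\ln|z|$. By \eqref{eq:cauchy} and Proposition~\ref{prop:decay},
\begin{align*}
 \|u_+(\cdot+z)-u_+\|&\le2\|u_+-\Phi_{-t}(v(t))\|+|z|\,\|\nabla\Phi_{-t}(v(t))\|\\
 &\le C\left(1+\big|\ln|z|\big|\right)|z|^\beta N(0).
\end{align*}
Hence $u_+\in H^s$ for $s<\beta$.

By \eqref{eq:W2} and Proposition~\ref{prop:decay}, $\rho(t)$ converges for $W_2$. Its limit is its $L^1$ limit $|u_+|^2$. Second moments therefore converge, so $|y|^2\rho(t)\to|y|^2|u_+|^2$ in $L^1$. In particular $\||y|v(t)\|_{L^2(|y|>L)}$ is small for $L$ and $t$ large. Combined with \eqref{eq:AC}, this proves the weighted convergence.

Finally, let $v,v'$ be two solutions with data in a bounded subset of $\Sigma$, and let $u_+,u_+'$ be their profiles. By \eqref{eq:cauchy} and \eqref{eq:lip},
\[
 \|u_+-u_+'\|\le C(1+t)\left(e^{-\beta t}+e^{|\lambda|t}\|v_0-v_0'\|\right),\qquad t\ge0.
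\]
Optimizing in $t$ gives H\"older continuity with any exponent less than $\beta/(\beta+|\lambda|)$. If $u_+=u_+'$, then
\[
 \|v_0-v_0'\|\le e^{|\lambda|t}\|v(t)-v'(t)\|\le Ce^{(|\lambda|-\beta)t},
\]
so $v_0=v_0'$ when $|\lambda|<\beta$. Since $\beta\ge1-|\lambda|$, this covers the range $|\lambda|<1/2$.\qed

\section{Wave operators}
\label{sec:WO}

Let $u_+\in\Sigma$, with $\|u_+\|=1$, and set $v_+(t)=\Phi_t(u_+)$. We denote by $a_+$, $\rho_+$, $\Lambda_+(t)$, $J_+(t)$ and $N_+(t)$ the quantities attached to $v_+(t)$. The first two do not depend on time, and $\Lambda_+(t)=\Lambda_+(0)-2\lambda t\nabla a_+$. Hence
\begin{equation}\label{eq:Nplus}
 N_+(t)\le C(1+t)\quad(t\ge0),\qquad\frac{d}{dt}N_+^2=-4\lambda\int\nabla a_+\cdot\Lambda_+.
\end{equation}
For $T\ge0$, let $v^T$ be the solution to \eqref{eq:v} with $v^T(T)=v_+(T)$. In this section, constants may depend on $u_+$, but not on $T$.

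\subsection{The case $|\lambda|<1$}

Let $T\le T'\le T+1$. By Lemma~\ref{lem:compare} and \eqref{eq:N}, $\|v^{T'}(T)-v_+(T)\|\le C(1+T)e^{-T}$. In view of \eqref{eq:lip},
\[
 \|v^{T'}(t)-v^T(t)\|\le C(1+T)e^{-T}e^{|\lambda|(T-t)},\qquad0\le t\le T.
\]
Since $|\lambda|<1$, $v^T(0)$ converges in $L^2$ as $T\to\infty$. Let $v$ be the solution issued from the limit. Summing the above bound over $T=t,t+1,\dots$, and using $v^t(t)=v_+(t)$, we obtain \eqref{eq:WO}.

If $v$ and $v'$ both satisfy \eqref{eq:WO}, then $\|v_0-v_0'\|\le C(1+t)e^{(|\lambda|-1)t}$ for all $t\ge0$, so they coincide. This proves the second point of Theorem~\ref{theo:WO}.

\subsection{Approximation of the logarithm of the profile}

For $\lambda\ge1$, \eqref{eq:lip} is too weak, and we bound $v^T$ in $\Sigma$ instead. The function $\ln\rho_+$ is singular at the zeros of $u_+$, so we need a regular substitute. The computation below is the projection property of score functions, see e.g.\ \cite{JB04}.

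\begin{lemma}\label{lem:score}
Assume $a_+\in H^{1+\delta}$, with $0<\delta\le1$. For $0<\ell\le1$, there exists $\chi\in C^2(\R^d;\R)$ such that
\[
 \|\nabla\chi\|_{L^\infty}+\|\nabla^2\chi\|_{L^\infty}\le C\ell^{-2},\qquad\|2\nabla a_+-a_+\nabla\chi\|\le C\ell^{\delta/2}.
\]
\end{lemma}

\begin{proof}
Let $k$ be the probability density proportional to $\exp(-\sqrt{1+|y/\ell|^2})$. Set $r=k*\rho_+$ and $\chi=k*\ln r$. Since $|\nabla^nk|\le C\ell^{-n}k$ for $n=1,2$, the first two derivatives of $\ln r$ are bounded by $C\ell^{-2}$, and so are those of $\chi$.

As $k$ is even, $\int\nabla\rho_+\cdot\nabla\chi=\cI(r)$. By Jensen's inequality, $\int\rho_+|\nabla\chi|^2\le\cI(r)$. Expanding the square,
\begin{align*}
 \|2\nabla a_+-a_+\nabla\chi\|^2&\le\cI(\rho_+)-\cI(r)\le8\int\nabla a_+\cdot\nabla(a_+-\sqrt r)\\
 &\le8\|a_+\|_{H^{1+\delta}}\|a_+-\sqrt r\|_{H^{1-\delta}}.
\end{align*}
The triangle inequality in $L^2(k(z)dz)$ gives
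\[
 |\sqrt{r(y)}-a_+(y)|^2\le\int|a_+(y-z)-a_+(y)|^2k(z)\,dz,
\]
so $\|a_+-\sqrt r\|\le C\ell$. Moreover $\|\nabla\sqrt r\|\le\|\nabla a_+\|$. By interpolation, $\|a_+-\sqrt r\|_{H^{1-\delta}}\le C\ell^\delta$.
\end{proof}

\begin{remark}\label{rem:schwartz}
If $g$ is a Schwartz function, then $|g|\in H^s$ for all $s<3/2$. Indeed, let $D_zg=g(\cdot+z)+g(\cdot-z)-2g$. We have $D_z|g|\ge-|D_zg|$ and $\int D_z|g|=0$, so $\|D_z|g|\|_{L^1}\le C|z|^2$. Since $\|D_z|g|\|_{L^\infty}\le C|z|$, it follows that $\|D_z|g|\|\le C|z|^{3/2}$.
\end{remark}

\subsection{Backward estimate}

\begin{proposition}\label{prop:back}
Let $\lambda>0$ and $a_+\in H^{1+\delta}$, with $0<\delta\le1$. For all sufficiently large $T$, we have $\|\nabla v^T(t)\|\le C(1+t)$ on $[0,T]$.
\end{proposition}

\begin{proof}
We write $v=v^T$, so $\rho(T)=\rho_+$ and $N(T)=N_+(T)$.

\emph{Step 1: an identity.} Define
\[
 R(t)=\cH(\rho_+)-\cH(\rho(t))-2\int_t^Th(s)\int\nabla a_+\cdot\Lambda_+(s)\,dy\,ds.
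\]
By \eqref{eq:N}, \eqref{eq:W2} and \eqref{eq:Nplus}, $\frac{d}{dt}(N^2-N_+^2)=2\lambda e^{2t}\dot R$. Since $R(T)=0$, an integration by parts yields
\begin{equation}\label{eq:NR}
 N(t)^2-N_+(t)^2=2\lambda e^{2t}R(t)+4\lambda\int_t^Te^{2s}R(s)\,ds.
\end{equation}
As $\lambda>0$, an upper bound for $R$ is enough.

\emph{Step 2: upper bound for $R$.} Let $0\le t_0\le T$, and
\[
 A=1+\sup_{t_0\le s\le T}\frac{N(s)}{1+s}<\infty.
\]
The constants below do not depend on $t_0$. For $t_0\le t\le T$, Lemma~\ref{lem:compare} and \eqref{eq:W2} give
\begin{equation}\label{eq:boot}
 \|v(t)-v_+(t)\|\le CA(1+t)e^{-t},\qquad W:=W_2(\rho(t),\rho_+)\le CA(1+t)e^{-2t}.
\end{equation}
Fix such a $t$. Let $\chi$ be given by Lemma~\ref{lem:score} with $\ell=e^{-t/4}$, and set $\eps=\|2\nabla a_+-a_+\nabla\chi\|$. Let $\cT$ be the optimal map from $\rho_+$ to $\rho(t)$. By the second point of Lemma~\ref{lem:OT}, the Cauchy--Schwarz inequality and Taylor's formula,
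\begin{align*}
 \cH(\rho(t))-\cH(\rho_+)&\ge\int\rho_+\nabla\chi\cdot(\cT-y)-\eps W\\
 &\ge\int\chi\,(\rho(t)-\rho_+)-\eps W-C\ell^{-2}W^2.
\end{align*}
By \eqref{eq:cont}, $\int\chi\,(\rho(t)-\rho_+)=-\int_t^Th\int J\cdot\nabla\chi\,dy\,ds$. Therefore
\begin{align*}
 R(t)\le{}&\int_t^Th\left(\int(J-J_+)\cdot\nabla\chi+\int\Lambda_+\cdot(a_+\nabla\chi-2\nabla a_+)\right)ds\\
 &+\eps W+C\ell^{-2}W^2.
\end{align*}
The second inner integral is at most $\eps N_+(s)$. For the first one, we write
\[
 J-J_+=\IM\big((\bar v-\bar v_+)\nabla v+\bar v_+\nabla(v-v_+)\big),
\]
and integrate the last term by parts. This gives
\[
 \left|\int(J-J_+)\cdot\nabla\chi\right|\le C\ell^{-2}(1+N+N_+)\|v-v_+\|\le C\ell^{-2}A^2(1+s)^2e^{-s}.
\]
With \eqref{eq:boot}, we find, for some $c=c(\delta)>0$,
\[
 e^{2t}R(t)\le CA^2(1+t)^2\left(\ell^{-2}e^{-t}+\ell^{\delta/2}\right)\le CA^2e^{-ct}.
\]

\emph{Step 3: conclusion.} By \eqref{eq:NR}, $N(t)^2\le N_+(t)^2+CA^2e^{-ct}$ on $[t_0,T]$. Hence $A\le C+CAe^{-ct_0/2}$. We fix $t_0$ such that $Ce^{-ct_0/2}\le1/2$. Then $A$ is bounded independently of $T\ge t_0$. On $[0,t_0]$, we use \eqref{eq:N}.
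\end{proof}

We can now prove the first point of Theorem~\ref{theo:WO}. By Proposition~\ref{prop:back} and Lemma~\ref{lem:compare},
\[
 \|v^T(t)-v_+(t)\|\le C(1+t)e^{-t},\qquad0\le t\le T.
\]
By \eqref{eq:W2}, $\|yv^T(0)\|\le\|yu_+\|+W_2(|v^T(0)|^2,\rho_+)\le C$. So $v^T(0)$ is bounded in $\Sigma$, and converges in $L^2$ to some $v_0\in\Sigma$ along a sequence $T\to\infty$. By \eqref{eq:lip}, $v^T(t)\to v(t)$ in $L^2$ for every $t$, where $v$ is the solution with datum $v_0$. Both bounds pass to the limit.\qed

\section{At and below the threshold}
\label{sec:below}

In this section, $\lambda\le-1$ and $\|u_0\|=1$. We first prove Theorem~\ref{theo:bubbles}.

\subsection{The asymptotic measure}

We have $hN=e^{-t}\sqrt{2K}$. By \eqref{eq:W2} and Proposition~\ref{prop:bound}, $\rho(t)$ converges for $W_2$ to a probability measure $\mu$. The function $D(t)=e^tW_2(\rho(t),\mu)$ is bounded, and $\limsup_{t\to\infty}D(t)^2\le2C_1$. We denote by $\pi_t(dy,dy')$ an optimal coupling of $\rho(t)$ and $\mu$.

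\subsection{Localized waves}

Let $y_j$ be an atom of $\mu$. The function $v(t,\cdot+y_j)$ solves \eqref{eq:v}. Let $u_j$ be the solution to \eqref{eq:u} associated with it by \eqref{eq:uv}. A direct computation gives
\begin{equation}\label{eq:galileo}
 u(t,x)=e^{iq_j\cdot x-i|q_j|^2/2}u_j(t,x-q_j),\qquad\|(\nabla-ix)u_j(t)\|^2=2K(t).
\end{equation}
Set $w_j(t)=u_j(t)\mathbf 1_{|x|<e^{t/2}}$, and define a measure $\nu_t$ by
\[
 \nu_t(B)=\pi_t\left(\{(y,y'),\ y'=y_j,\ e^t(y-y_j)\in B\}\right).
\]
Then
\[
 \nu_t\le|u_j(t)|^2dx,\qquad\nu_t(\R^d)=m_j,\qquad\int|x|^2d\nu_t\le D(t)^2.
\]
In particular, $|w_j(t)|^2dx$ dominates the restriction of $\nu_t$ to $\{|x|<e^{t/2}\}$, whose mass tends to $m_j$. On the other hand, $\|w_j(t)\|^2$ is the mass of $\rho(t)$ in the ball $B(y_j,e^{-t/2})$. Its upper limit is at most $m_j$, since $\rho(t)\rightharpoonup\mu$. We conclude that
\begin{equation}\label{eq:TV}
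 |w_j(t)|^2dx-\nu_t\Tend t\infty0\quad\text{in total variation.}
\end{equation}

Let $t_k\to\infty$. By \eqref{eq:galileo} and Proposition~\ref{prop:bound}, for each $L>0$, $u_j(t)$ is bounded in $H^1(B(0,L))$ for $t\ge0$. By \eqref{eq:u}, $\d_tu_j(t)$ is bounded in $H^{-1}(B(0,L))$. The Arzel\`a--Ascoli theorem provides a subsequence along which $u_j(t_k+\cdot)$ converges in $C_{\rm loc}(\R;L^2_{\rm loc})$. The limit $U$ solves \eqref{eq:u} in the sense of distributions.

By \eqref{eq:TV} and the moment bound on $\nu_t$, $w_j(t_k+s)\to U(s)$ in $L^2(\R^d)$ for each $s\in\R$, and
\[
 \|U(s)\|^2=m_j,\qquad\|xU(s)\|^2\le2C_1,\qquad\|(\nabla-ix)U(s)\|^2\le2C_1.
\]
Thus $U\in C(\R;L^2)$, and $\|U(s)\|_\Sigma\le C_0$ for a constant $C_0$ depending only on $C_1$. By uniqueness in Theorem~\ref{theo:CF}, $U(0)\in\cA$.

As the sequence $t_k$ was arbitrary, the $L^2$ distance from $w_j(t)$ to the set $\{\varphi\in\cA,\ \|\varphi\|^2=m_j\}$ tends to zero. This set is invariant under constant phase shifts, so we may choose $\varphi_j(t)$ in it such that
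\begin{equation}\label{eq:phij}
 \|e^{-i|q_j(t)|^2/2}w_j(t)-\varphi_j(t)\|\Tend t\infty0.
\end{equation}

\subsection{The remainder}

Fix a finite $n\le n_*$. For large $t$, the balls $B(q_j(t),e^{t/2})$, $j\le n$, are disjoint. Let $r_n^0(t)$ be equal to $u(t)$ outside these balls, and to zero inside. Then $\|r_n^0(t)\|^2\to1-\sum_{j\le n}m_j$.

Write $2^*=2d/(d-2)_+$. Since $\|\nabla|u|\|^2\le2K$, the function $|u(t)|$ is bounded in $H^1$, hence in $L^p$ for $2\le p<2^*$. By \eqref{eq:galileo}, \eqref{eq:phij} and interpolation, $r_n(t)-r_n^0(t)\to0$ in all these spaces. It remains to estimate $r_n^0$.

Let $\mu_n=\mu-\sum_{j\le n}m_j\delta_{y_j}$, and let $\mathcal C$ be a unit cube. The integral of $|r_n^0(t)|^2$ over $\mathcal C$ is the $\pi_t$-measure of the set of pairs $(y,y')$ such that $e^ty\in\mathcal C$ and $|y-y_j|\ge e^{-t/2}$ for all $j\le n$. For such a pair, either $|y-y'|\ge e^{-t/2}$, or $y'$ is close to $e^{-t}\mathcal C$ and differs from $y_1,\dots,y_n$. Therefore
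\[
 \int_{\mathcal C}|r_n^0(t)|^2\le e^{-t}D(t)^2+\sup_{z\in\R^d}\mu_n\big(B(z,Ce^{-t/2})\big).
\]
For a finite measure, the largest mass of a ball tends to the mass of the largest atom as the radius goes to zero. Hence
\begin{equation}\label{eq:vanish}
 \limsup_{t\to\infty}\sup_{\mathcal C}\|r_n^0(t)\|_{L^2(\mathcal C)}^2\le\sup_{j>n}m_j,
\end{equation}
where the right-hand side is zero if $n=n_*$.

We conclude as in the vanishing lemma of Lions \cite{Lions84}. Let $p>2$ be close enough to $2$ that $q=4/(4-p)$ lies in $(2,2^*)$. Since $|r_n^0|\le|u|$, the H\"older and Sobolev inequalities give
\[
 \int_{\mathcal C}|r_n^0|^p\le\|r_n^0\|_{L^2(\mathcal C)}^{p-2}\|u\|_{L^q(\mathcal C)}^2\le C\|r_n^0\|_{L^2(\mathcal C)}^{p-2}\big\||u|\big\|_{H^1(\mathcal C)}^2.
\]
Summing over a tiling of $\R^d$ and using \eqref{eq:vanish} proves the claim for such $p$. The other exponents follow by interpolation, because $|r_n^0|\le|u|$ uniformly in $n$. The proof of Theorem~\ref{theo:bubbles} is complete.\qed

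\subsection{Rigidity at the threshold}

We turn to Theorem~\ref{theo:threshold}, so $\lambda=-1$. Consider any solution of mass one, and set
\[
 \mathcal V(t)=\|xu(t)\|^2,\qquad P(t)=\int y\cdot J\,dy.
\]
From \eqref{eq:uv} and \eqref{eq:cont}, we compute
\begin{gather*}
 \|\nabla u\|^2=2K+2P+\mathcal V,\qquad\dot{\mathcal V}=2\mathcal V+2P,\\
 E(u)=K+\lambda\cH(\rho)+P-\lambda(dt+1).
\end{gather*}
The conservation of the energy and \eqref{eq:diss} yield $\dot P=2K+\lambda d$. We obtain the virial identity
\[
 \ddot{\mathcal V}=2\left(\|\nabla u\|^2+\|xu\|^2-d\right)=2\|(\nabla+x)u\|^2.
\]
If $u$ is bounded in $\Sigma$ on the whole of $\R$, then $\mathcal V$ is convex and bounded, hence constant. So $(\nabla+x)u(t)=0$ for almost all $t$, and for all $t$ by continuity. In view of \eqref{eq:size}, every element of $\cA$ is a multiple of $\phi$. This gives the form of $\varphi_j$.

\subsection{The density at the threshold}

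Set $Z=\Lambda-\nabla a$ and $\zeta(t)=\sqrt h\,\|Z\|$. For $\lambda=-1$, \eqref{eq:N} becomes
\[
 \dot K=-\zeta^2.
\]
Thus $\zeta\in L^2(0,\infty)$ and $\zeta^2\le4K\le4K(0)$, so $\zeta\in L^3(0,\infty)$. Since $J=\frac12\nabla\rho+aZ$, \eqref{eq:cont} is a perturbed backward heat equation:
\[
 \d_t\rho+\frac h2\Delta\rho=-h\DIV(aZ).
\]
Let $\sigma=h/4$. For $t<T$, Duhamel's formula reads
\[
 \rho(t)-e^{(\sigma(t)-\sigma(T))\Delta}\rho(T)=\int_t^Th(s)\,e^{(\sigma(t)-\sigma(s))\Delta}\DIV(aZ)(s)\,ds.
\]
We have $\|aZ\|_{L^1}\le\|Z\|$, and $e^{\theta\Delta}\DIV$ has norm at most $C\theta^{-1/2}$ on $L^1$. The $L^1$-norm of the right-hand side is therefore bounded by
\[
 C\int_0^\infty\frac{\zeta(t+s)}{\sqrt{e^{2s}-1}}\,ds\le C\|\zeta\|_{L^3(t,\infty)},
\]
because $(e^{2s}-1)^{-1/2}\in L^{3/2}(0,\infty)$. As $T\to\infty$, $e^{(\sigma(t)-\sigma(T))\Delta}\rho(T)\to e^{\sigma(t)\Delta}\mu$ pointwise. By Fatou's lemma,
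\[
 \|\rho(t)-e^{\sigma(t)\Delta}\mu\|_{L^1}\le C\|\zeta\|_{L^3(t,\infty)}\Tend t\infty0.
\]
The kernel of $e^{\sigma(t)\Delta}$ is $e^{dt}\phi(e^ty)^2$. Returning to the variable $x=e^ty$ gives \eqref{eq:mixture}.\qed

\end{document}
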